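\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remq}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\CoHA}{\mathcal{H}_\tau}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}

\title{Framed cohomological Hall algebras and stable envelopes\\ via fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Botta proved that the non-abelian stable envelope $\psi$ carries the stable envelope product on the equivariant cohomology of Nakajima varieties to the product of the framed cohomological Hall algebra (CoHA). We give a short proof. It evaluates stable envelopes at finitely many fixed points and uses only their support, normalization and associativity. We also settle the injectivity of $\psi$, which is part of the original statement. For the torus used there, it holds exactly when the quiver has no loops. After a change of weights, it holds for every quiver.
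\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

The aim of this article is to give a direct proof of the main theorem of \cite{Bot}, which compares two algebras attached to a quiver $Q$.

\subsubsection{The statement}

The first algebra, $\Hh$, is the direct sum of the equivariant cohomologies of all Nakajima varieties of $Q$. Its product $*$ is the stable envelope of Maulik and Okounkov \cite{MO}. The second is the twisted framed CoHA $\CoHA$, a space of symmetric polynomials with a shuffle product in the style of \cite{KS}. The non-abelian stable envelope of Aganagic and Okounkov \cite{AO} is a linear map $\psi$ from the first to the second. All three depend on a torus, which scales the symplectic form through a character $\hbar$ and may also scale the arrows of $Q$.

\begin{thm*}[\ref{main}]
For every quiver, $\psi\colon\Hh\to\CoHA$ is a morphism of graded algebras. It is injective if no loop of $Q$ has weight in $\Z\hbar$.
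\end{thm*}

In \cite{Bot} the arrows of $Q$ have weight zero, and injectivity is asserted for all quivers. This needs a correction: with these weights, $\psi$ has a kernel as soon as $Q$ has a loop (Proposition \ref{counter}). The theorem therefore contains every true case of the original statement. If instead each arrow and its opposite have weight $\hbar/2$, it gives injectivity for all quivers.

\subsubsection{The argument}

The polynomial $\psi(\alpha)$ is the value of $\alpha*1_U$ at one fixed point, where $1_U$ is the vacuum class of an auxiliary framing $U$. By associativity, $\psi(\alpha_1*\alpha_2)$ is the value of $\alpha_1*\beta$ with $\beta=\alpha_2*1_U$. The support of the stable envelope shows that this value depends only on the values of $\beta$ at finitely many points, one for each shuffle. We interpolate $\beta$ at these points by classes $\delta$ for which the value of $\alpha_1*\delta$ can be read off from the normalization axiom. The interpolation formula is the shuffle product.

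This takes two lemmas and a three-line computation, given in Section \ref{sec:mult}. Section \ref{sec:inj} treats injectivity. As in \cite[\S5.2]{Bot}, we work with the standard stability condition; Section \ref{sec:theta} deduces the theorem for the other generic ones.

\subsection{Earlier work}

\subsubsection{Other proofs}

The proof in \cite{Bot} abelianizes both the CoHA and the stable envelopes, checks the claim on Shenfeld's formulas for hypertoric varieties, and descends through two commutative cubes. Botta and Davison \cite[\S9.2 and Proposition 9.9]{BD} rebuild $\psi$ as a limit of diagonal cycles and prove a version with values in the preprojective CoHA. Cao, Okounkov, Zhou and Zhou \cite[Theorem 4.22]{COZZ} develop stable envelopes in critical cohomology, prove their compatibility with Hall products, and recover Nakajima varieties by dimensional reduction. The last two results are finer than the identity of polynomials considered here, and we do not reprove them.

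Our proof of multiplicativity needs no abelianization, deformation or vanishing cycles, and no property of $\psi$ beyond its definition. Its inputs are the properties of stable envelopes that come with the definition of $\Hh$ as an associative algebra.

\subsubsection{Ideas taken from elsewhere}

The description of $\psi$ as a value at one fixed point is from \cite[\S1.3]{AO}, where the effect of multiplying by a vacuum class is also recorded. In the language of the algebraic Bethe ansatz, multiplicativity is an analogue of the formula for Bethe vectors of a two-site model \cite{IK}. Attracting sets are described through sub- and quotient representations in \cite{Nak,Neg}, and the proof of Lemma \ref{vanishing} uses a description of this kind. Lemma \ref{torsion} is a weak form of the known embedding of the preprojective CoHA into the shuffle algebra. We include a proof, which follows the method of \cite[Proposition 4.6]{SV} and \cite{Dav}. The condition on loops is the ``geometric assumption'' of \cite{JN}.

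\section{Set-up}

\subsection{Nakajima quiver varieties}

\subsubsection{}

Let $Q$ be a finite quiver with vertex set $I$. Fix a torus $T$ with a character $\hbar\neq0$ and a character $u_h$ for each arrow $h$, called its weight. The choice made in \cite{Bot} is $T=\C^\times_\hbar$ and $u_h=0$. Cohomology has complex coefficients, and $\Bbbk=H_T(\pt)$. We identify characters with their first Chern classes, write $uE$ for the twist of a representation $E$ by $u$, and write $e(E)$ for the Euler class.

The letters $U,V,W$ denote $I$-graded vector spaces, and $\Hom$ and $\GL$ respect the grading. A framing space $W$ comes with a homogeneous basis. We let $A_W$ be its diagonal torus and put $T_W=T\times A_W$. Framings are only ever decomposed into coordinate subspaces, and the order of the summands is immaterial.

\subsubsection{}

Put $\g=\operatorname{Lie}\GL(V)$ and
\[
\Rep=\bigoplus_{h\colon i\to j}u_h\Hom(V_i,V_j)\oplus\Hom(V,W),\qquad R(V,W)=\Rep\oplus\,\hbar\Rep^*.
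\]
A point of $R(V,W)$ is a representation of the doubled quiver on $V$ with maps $\mathsf i\colon V\to W$ and $\mathsf j\colon W\to V$. It is \emph{stable} if no nonzero subrepresentation of $V$ lies in $\ker\mathsf i$. The moment map is given by $\langle\mu(x,y),\omega\rangle=\langle y,\omega\cdot x\rangle$ for $x\in\Rep$, $y\in\Rep^*$ and $\omega\in\g$. For $v=\dim V$, set
\[
X(v,W)=\mu^{-1}(0)^{\st}/\GL(V),\qquad \Hh(v,W)=H_{T_W}(X(v,W)).
\]
The Nakajima variety $X(v,W)$ is smooth and homotopy equivalent to a projective subvariety. Hence its cohomology is pure, and $\Hh(v,W)$ is free over $H_{T_W}(\pt)$. The variety $X(0,W)$ is a point, and we denote its unit class by $1_W$.

\subsection{Framed CoHA}

Let $\CoHA(v,W)=H_{T_W\times\GL(V)}(R(V,W))$. After choosing a basis of $V$, this is the ring of polynomials on $\operatorname{Lie}(T_W\times A_V)$ that are symmetric in the weights of each $V_i$.

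Given $V=V_1\oplus V_2$ and $W=W_1\oplus W_2$, put the first summands in degree $0$ and the second in degree $1$. We write $[k]$ for the part of degree $k$ of $R=R(V,W)$ or of $\g$. Thus $R[-1]$ consists of the maps from second summands to first summands, and
\[
\g[1]=\Hom(V_1,V_2),\qquad \g[-1]=\Hom(V_2,V_1).
\]
Let $P\subset \GL(V)$ be the stabilizer of $V_2$. The product of $f_1\in\CoHA(v_1,W_1)$ and $f_2\in\CoHA(v_2,W_2)$ is defined as the pushforward of $e(\hbar\g[1])f_1f_2$ along
\[
[(R[0]\oplus R[1])/P]\hookrightarrow[R/P]\to[R/\GL(V)].
\]
The first map has normal bundle $R[-1]$, and the second has fibre $\GL(V)/P$. Localization on this fibre gives
\begin{equation}\label{shuffle}
\mathsf m_\tau(f_1,f_2)=\sum_{V=V_1\oplus V_2}\frac{e(R[-1])\,e(\hbar\g[1])}{e(\g[-1])}\,f_1f_2 .
\end{equation}
The sum runs over the coordinate decompositions with $\dim V_k=v_k$, and $f_k$ is evaluated on the weights of $V_k$.

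\subsection{Cohomological stable envelopes}

Let $W=W_1\oplus W_2$, and let $\sigma\colon\C^\times\to A_W$ act with weight $0$ on $W_1$ and weight $1$ on $W_2$. The fixed components of $\sigma$ in $X=X(v,W)$ are the nonempty products $F=X(v_1,W_1)\times X(v_2,W_2)$ with $v_1+v_2=v$, embedded by direct sum. Write $x_0=\lim_{z\to0}\sigma(z)x$ when this limit exists. Call a closed subset $C\subset X\times F$ \emph{saturated} if it contains the diagonal of $F$ and
\[
(x_0,f)\in C\ \Longrightarrow\ (x,f)\in C.
\]
The stable envelope is an $H_{T_W}(\pt)$-linear map
\[
\Hh(v_1,W_1)\otimes_\Bbbk\Hh(v_2,W_2)=H_{T_W}(F)\to\Hh(v,W),\qquad\gamma_1\otimes\gamma_2\mapsto\gamma_1*\gamma_2 .
\]
We use three of its properties.
\begin{enumerate}
\item[(S1)] \emph{Support} \cite[Proposition 3.5.1 and its proof]{MO}. The map is convolution with a cycle $L$ on $X\times F$ that is proper over $X$ and invariant under $T\times\GL(W_1)\times\GL(W_2)$. One builds $L$ from the closure of $\{(x,x_0):x_0\in F\}$ by successive corrections. Each correction is the closure of the attracting cycle, in the first variable, of a cycle supported where the preceding one meets $F'\times F$, for another fixed component $F'$. In particular, every saturated set contains the support of $L$.
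\item[(S2)] \emph{Normalization} \cite[Theorem 3.3.4]{MO}. We have $(\gamma_1*\gamma_2)|_F=e(N^-)\,\gamma_1\otimes\gamma_2$. In terms of tautological bundles, the repelling part of the normal bundle is
\[
N^-=R(V,W)[-1]-\g[-1]-\hbar\g[-1].
\]
\item[(S3)] \emph{Associativity} \cite[\S3.6]{MO}. We have $(\gamma_1*\gamma_2)*\gamma_3=\gamma_1*(\gamma_2*\gamma_3)$.
\end{enumerate}
Summing over $v$ and $\dim W$, we obtain the $\N^I\times\N^I$-graded $\Bbbk$-algebras $(\Hh,*)$ and $(\CoHA,\mathsf m_\tau)$.

\subsection{The non-abelian stable envelope}

\subsubsection{}\label{iso}

Let $U$ be an auxiliary framing of dimension $v$. A point of $X(v,W\oplus U)$ has two extra maps, $\phi\colon V\to U$ and $\chi\colon U\to V$. Where $\phi$ is invertible, stability is automatic. We can use $\phi$ to identify $V$ with $U$, and then the moment map equation reads $\chi=\pm\mu$. This gives a $T_W\times\GL(U)$-equivariant open embedding
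\[
R(U,W)\subset X(v,W\oplus U).
\]
By definition \cite{AO}, \cite[\S5.2]{Bot}, the class $\psi(\alpha)\in\CoHA(v,W)$ is the restriction to this open set of $\alpha*1_U$, taken $T_W\times\GL(U)$-equivariantly.

\begin{thm}\label{main}
Let $Q$ be any quiver.
\begin{enumerate}
\item[(a)] The map $\psi\colon\Hh\to\CoHA$ is a morphism of $\N^I\times\N^I$-graded $\Bbbk$-algebras.
\item[(b)] If $u_h\notin\Z\hbar$ for every loop $h$, then $\psi$ is injective.
\end{enumerate}
\end{thm}

\subsubsection{}

A coordinate subspace $K\subset W$ defines a $T_W$-fixed point $p_K\in X(\dim K,W)$: take $V=K$, let $\mathsf i$ be the inclusion, and set all other maps to zero. For $\gamma\in\Hh(\dim K,W)$, write
\[
\gamma(K)=\gamma|_{p_K}\in H_{T_W}(\pt).
\]
The origin of $R(U,W)$ is the point $p_U$. As a polynomial, therefore,
\begin{equation}\label{psi}
\psi(\alpha)=(\alpha*1_U)(U).
\end{equation}

\section{Multiplicativity}\label{sec:mult}

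\subsection{Proof of Theorem \ref{main}(a): Step one}

We first evaluate a product $\gamma_1*\gamma_2$, with $\gamma_k\in\Hh(v_k,W_k)$, at the points $p_K$.

\begin{lma}\label{product}
Let $W_k=K_k\oplus D_k$ with $\dim K_k=v_k$, and put $K=K_1\oplus K_2$ and $D=D_1\oplus D_2$. Then
\[
(\gamma_1*\gamma_2)(K_1\oplus K_2)=e\big(R(K,D)[-1]\big)\,\gamma_1(K_1)\,\gamma_2(K_2).
\]
\end{lma}

\begin{proof}
Restrict (S2) to the point $p_K=(p_{K_1},p_{K_2})$ of $F$. There $V=K$, and $R(K,K\oplus D)=R(K,D)\oplus\g\oplus\hbar\g$.
\end{proof}

\begin{lma}\label{vanishing}
Let $K\subset W_1\oplus W_2$ be any coordinate subspace of dimension $v_1+v_2$. Suppose that $\gamma_2(K')=0$ for all coordinate subspaces $K'\subset K\cap W_2$ of dimension $v_2$. Then $(\gamma_1*\gamma_2)(K)=0$.
\end{lma}

\begin{proof}
Let $n$ be the total dimension of $K$. For a framing $W$, put $\widehat W=\bigoplus_\pi W_{\operatorname{end}(\pi)}$, where $\pi$ runs over the paths of length $0,\dots,n$ in the doubled quiver. For a stable representation $x$ of total dimension at most $n$, the map
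\[
V\to\widehat W,\qquad \xi\mapsto(\mathsf i\,x_\pi\,\xi)_\pi
\]
is injective, because its kernel is the largest subrepresentation in $\ker\mathsf i$. Its image $E(x)$ defines an $A_W$-equivariant morphism from the Nakajima variety to a Grassmannian, and $E(x_1\oplus x_2)=E(x_1)\oplus E(x_2)$. In this Grassmannian, $\lim_{z\to0}\sigma(z)E=\operatorname{pr}_{\widehat W_1}(E)\oplus(E\cap\widehat W_2)$. Hence
\begin{equation}\label{sub}
E(x_0)\cap\widehat W_2=E(x)\cap\widehat W_2 .
\end{equation}
It follows that the closed set $\{(x,x_1,x_2):E(x_2)\subset E(x)\}\subset X\times F$ is saturated. By (S1), it contains the support of $L$.

Let $Y\subset F$ be the fibre of that support over $p_K$, and let $(x_1,x_2)\in Y$. The space $E(p_K)$ is $K$, placed in the summands indexed by trivial paths. Since $E(x_2)\subset E(p_K)$, the map $\mathsf i$ of $x_2$ is an isomorphism onto a subspace $K'\subset K\cap W_2$, and all arrows of the doubled quiver act by zero. If $x_2$ is $T_W$-fixed, then $K'$ is a coordinate subspace, and $\mathsf j=0$ because $\hbar\Hom(W_2,K')$ has no zero weight. So $x_2=p_{K'}$. Thus $\gamma_1\otimes\gamma_2$ vanishes on $Y^{T_W}$.

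By base change, $(\gamma_1*\gamma_2)(K)$ is the pairing of $\gamma_1\otimes\gamma_2$ with an equivariant homology class of the projective variety $Y$. By the localization theorem, this pairing is zero.
\end{proof}

\subsection{Proof of Theorem \ref{main}(a): Step two}

The map $\psi$ preserves the grading and the unit by construction. Let $\alpha_k\in\Hh(v_k,W_k)$, let $W=W_1\oplus W_2$, and let $\dim U=v_1+v_2$. By \eqref{psi} and (S3),
\[
\psi(\alpha_1*\alpha_2)=(\alpha_1*\beta)(U),\qquad\text{where }\beta=\alpha_2*1_U\in\Hh(v_2,W_2\oplus U).
\]
For each coordinate decomposition $U=U_1\oplus U_2$ with $\dim U_k=v_k$, let $\mathbf 1$ be the unit of the cohomology ring of $X(v_2,W_2\oplus U_2)$, and put
\[
\delta_{U_2}=1_{U_1}*\mathbf 1\in\Hh(v_2,W_2\oplus U).
\]
Since $1_U=1_{U_2}*1_{U_1}$, associativity and Lemma \ref{product} give
\begin{alignat}{2}
\beta(U_2)&=\big((\alpha_2*1_{U_2})*1_{U_1}\big)(U_2\oplus0)&&=e\big(\hbar\Hom(U_1,U_2)\big)\,\psi(\alpha_2),\label{one}\\
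\delta_{U_2}(U_2)&=(1_{U_1}*\mathbf 1)(0\oplus U_2)&&=e\big(\Hom(U_2,U_1)\big),\label{two}\\
(\alpha_1*\delta_{U_2})(U)&=\big((\alpha_1*1_{U_1})*\mathbf 1\big)(U_1\oplus U_2)&&=e\big(R(U,W)[-1]\big)\,\psi(\alpha_1).\label{three}
\end{alignat}
Here $\psi(\alpha_k)$ is evaluated on the weights of $U_k$. The pair $(D_1,D_2)$ of the lemma is $(W_2,U_1)$, $(U_1,W_2)$ and $(W_1,W_2)$, respectively.

If $U_2'\subset U$ is another coordinate subspace of dimension $v_2$, then $U_2'\cap(W_2\oplus U_2)$ has no subspace of dimension $v_2$. So $\delta_{U_2}(U_2')=0$ by Lemma \ref{vanishing}. After extending scalars to rational functions, the class
\[
\beta-\sum_{U=U_1\oplus U_2}\frac{\beta(U_2)}{\delta_{U_2}(U_2)}\,\delta_{U_2}
\]
therefore vanishes at all the points $p_{U_2}$. By Lemma \ref{vanishing} again, the product of $\alpha_1$ with this class vanishes at $p_U$. Substituting \eqref{one}--\eqref{three}, we get
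\[
\psi(\alpha_1*\alpha_2)=\sum_{U=U_1\oplus U_2}\frac{e\big(R(U,W)[-1]\big)\,e\big(\hbar\Hom(U_1,U_2)\big)}{e\big(\Hom(U_2,U_1)\big)}\,\psi(\alpha_1)\,\psi(\alpha_2).
\]
By \eqref{shuffle}, this is $\mathsf m_\tau(\psi(\alpha_1),\psi(\alpha_2))$. \qed

\section{Injectivity}\label{sec:inj}

\subsection{Proof of Theorem \ref{main}(b)}

Write $X=X(v,W)$, $R=R(U,W)$, $M=\mu^{-1}(0)\subset R$ and $\Gamma=T_W\times\GL(U)$. Let $\iota_*\colon H^{\BM}_\Gamma(M)\to H_\Gamma(R)$ be the pushforward. The first lemma is the cohomological form of \cite[Propositions 1 and 3]{AO}.

\begin{lma}\label{lift}
For $\alpha\in\Hh(v,W)$, there is a class $\Psi(\alpha)\in H^{\BM}_\Gamma(M)$ such that $\iota_*\Psi(\alpha)=\psi(\alpha)$ and whose restriction to $H^{\BM}_\Gamma(M^{\st})\cong\Hh(v,W)$ is $\alpha$.
\end{lma}

\begin{proof}
Let $L$ be the cycle on $X(v,W\oplus U)\times X$ that gives $\alpha\mapsto\alpha*1_U$. The function $\phi\chi$ is $\sigma$-invariant, so $\{\phi\chi=0\}\times X$ is saturated. On $R$ we have $\phi\chi=\pm\mu$. Hence $L|_{R\times X}$ is a cycle on $M\times X$, and convolution with it defines $\Psi$.

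By \eqref{sub}, the attracting sets of the other fixed components lie in the closed set $\{E(x)\cap\widehat U\neq0\}$, which is disjoint from $R^{\st}$. So the corrections in (S1) do not meet $R^{\st}\times X$. A point of $M^{\st}$ has $\chi=0$, and $\sigma$ scales $\phi$ to zero, so its limit is its own class in $X$. Over $M^{\st}$, the cycle $L$ is thus the graph of the quotient map $M^{\st}\to X$.
\end{proof}

\begin{lma}\label{torsion}
If $u_h\notin\Z\hbar$ for every loop $h$, then $\iota_*$ is injective after inverting $\hbar$.
\end{lma}

\begin{proof}
Let $R'=\Rep\oplus\,\hbar^{-1}\g$ and $M'=\{(x,\omega)\in R':\omega\cdot x=0\}$. The $\Gamma$-variety
\[
\{(x,y,\omega):\langle y,\omega\cdot x\rangle=1\}
\]
is an affine bundle over both $R\setminus M$ and $R'\setminus M'$, so these two complements have the same equivariant cohomology. By the long exact sequence of a pair, $\ker\iota_*$ is the cokernel of $H_\Gamma(\pt)\to H_\Gamma(R\setminus M)$, and likewise for $M'$. We may therefore replace $M\subset R$ by $M'\subset R'$.

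Where $\omega$ is not nilpotent, the non-leading coefficients of its characteristic polynomial form a nowhere vanishing section of a bundle whose Euler class is a nonzero constant times a power of $\hbar$. So after inverting $\hbar$ we may replace $M'$ and $R'$ by their closed subsets where $\omega$ is nilpotent.

Stratify both by the finitely many nilpotent orbits. Over an orbit $\Gamma/\Gamma_\omega$ they are vector bundles, with fibres $\Rep^\omega=\{x:\omega\cdot x=0\}$ and $\Rep$. Up to a shift, each has equivariant Borel--Moore homology $H_{\Gamma_\omega}(\pt)$, which is a domain concentrated in even degrees. The pushforward between them is multiplication by $e(\Rep/\Rep^\omega)$.

This Euler class is nonzero. Indeed, let $\lambda$ be a cocharacter of $\GL(U)$ that scales $\omega$ with weight one. Then $\Gamma_\omega$ contains the torus generated by the centre of $\GL(U)$ and the elements $(t,\lambda(\hbar(t)))$ for $t\in T$. The centre acts with nonzero weight on every summand of $\Rep$ except the loops. On a loop $h$, this copy of $T$ acts with weights in $u_h+\Z\hbar$, which are nonzero as well.

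The pushforward is thus injective on each stratum. By evenness, the long exact sequences of the stratification break into short exact ones, and the lemma follows by induction on the strata.
\end{proof}

Now suppose that $\psi(\alpha)=0$. By the two lemmas, a power of $\hbar$ kills $\Psi(\alpha)$, and hence its restriction $\alpha$. Since $\Hh(v,W)$ is free, $\alpha=0$. \qed

\subsection{Loops of weight zero}

\begin{propn}\label{counter}
Let $T=\C^\times_\hbar$ and $u_h=0$ for all $h$. Then $\psi$ is injective if and only if $Q$ has no loops.
\end{propn}

\begin{proof}
One direction is Theorem \ref{main}(b). Conversely, take $V=\C^2$ and $W=\C$, both concentrated at a vertex with $g\geq1$ loops. Let $x_k$ and $y_k$ be the maps along the loops and their opposites, and let $a$ be the weight of $W$. The $T_W$-fixed points of $X$ at which $V$ has weights $a$ and $a+\hbar$ form a component $B$. It is given by
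\[
\mathsf i=\begin{pmatrix}1&0\end{pmatrix},\quad\mathsf j=0,\quad
x_k=\begin{pmatrix}b_k&0\\0&c_k\end{pmatrix},\quad
y_k=\begin{pmatrix}0&\eta_k\\0&0\end{pmatrix},\qquad\sum_k\eta_k(b_k-c_k)=0,
\]
with $[\eta]\in\mathbb P^{g-1}$. So $B$ is a vector bundle over $\mathbb P^{g-1}$. Let $Z$ be its fibre over $[1:0:\dots:0]$. The class of $Z$ in $B$ is nonzero, and pushforward from a fixed component is injective. Hence $\alpha=[Z]\in\Hh(v,W)$ is nonzero.

The discriminant $d=2\operatorname{tr}(x_1^2)-(\operatorname{tr}x_1)^2$ is a $\sigma$-invariant function on $X(v,W\oplus U)$, and it vanishes on $Z$. The set $\{(x,f):d(x)=d(f)\}$ is saturated, so $\alpha*1_U$ restricts to zero on $\{d\neq0\}$. This open set contains the point of $R$ where $x_1=\operatorname{diag}(0,1)$ and all other coordinates vanish. That point is joined to the origin by a line of $T_{W\oplus U}$-fixed points. By \eqref{psi}, $\psi(\alpha)=0$.
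\end{proof}

\begin{remq}
In \cite{Bot}, injectivity is deduced from the identity $\psi(\alpha)|_X=e(\hbar\g)\,\alpha$. The class $e(\hbar\g)$ cannot always be cancelled: it vanishes on $B$, where two weights of $V$ differ by $\hbar$. The lift $\Psi$ is injective in all cases, by Lemma \ref{lift}. The inductive formula of \cite[\S5.5]{Bot} uses only part (a) of the theorem and is not affected.
\end{remq}

\section{Other stability conditions}\label{sec:theta}

\subsection{The construction}

Let $\theta\in\mathbb R^I$ be generic, with signs chosen so that $\theta>0$ is the stability used so far. Properties (S1)--(S3) hold for the varieties $X_\theta(v,W)$ and define an algebra $\Hh_\theta$. A subscript $\pm$ will denote the part of a graded space at the vertices where $\pm\theta_i>0$. A representation is $\theta$-stable whenever $\mathsf i_+$ is injective and $\mathsf j_-$ is surjective.

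Let $U'=\hbar U$ be a second auxiliary framing; the twist makes the identity a fixed vector of $\hbar\Hom(U',U)$. As in \S\ref{iso}, the locus in $X_\theta(v,U'_-\oplus W\oplus U_+)$ where $V_+\to U_+$ and $U'_-\to V_-$ are invertible is a copy of $R(U,W)$. The non-abelian stable envelope is taken for the chamber in which these two maps are attracting:
\[
\psi_\theta(\alpha)=(1_{U'_-}*\alpha*1_{U_+})|_{R(U,W)} .
\]

\subsection{Reduction to the standard stability condition}

We use the flop isomorphism of \cite[\S4.10]{MO}. For generic central $\zeta$ and $z\neq0$, the quiver variety at level $\mu=z\zeta$ does not depend on the stability condition. The limit as $z\to0$ of the graph of this identification gives an isomorphism $\Phi\colon\Hh_\theta\to\Hh$ that commutes with stable envelopes. Over the open set of representations that are stable for both conditions, the limit is the graph of the identity. So $\Phi$ preserves restrictions to that set, and in particular it fixes the classes $1_W$.

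\begin{propn}
We have $\psi_\theta=\psi\circ\Phi$. Hence Theorem \ref{main} and Proposition \ref{counter} hold for every generic $\theta$.
\end{propn}

\begin{proof}
Let $q$ be the representation with framing $U'\oplus W\oplus U$ in which $V=U$, the maps $U'\to V\to U$ are identities, and all other maps vanish. It is fixed by $T_{W\oplus U}$ and stable for every $\theta$. Scaling the maps $U'_+\to V_+$ and $V_-\to U_-$ to zero joins $q$ to the origin of $R(U,W)$ through $\theta$-stable fixed points. Moreover,
\[
1_{U'}*\alpha*1_U=1_{U'_+}*(1_{U'_-}*\alpha*1_{U_+})*1_{U_-}.
\]
Applying (S2) twice at the origin, we find
\[
(1_{U'}*\alpha*1_U)|_q=e\big(\Hom(U,U'_+)\big)\,e\big(\hbar\Hom(U_-,U)\big)\,\psi_\theta(\alpha)=e(\hbar\g)\,\psi_\theta(\alpha).
\]
The same formula holds for the standard stability condition, and $\Phi$ preserves its left-hand side. So $e(\hbar\g)\,\psi_\theta(\alpha)=e(\hbar\g)\,\psi(\Phi\alpha)$. This is an identity in a polynomial ring, where $e(\hbar\g)\neq0$ can be cancelled.
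\end{proof}

\end{document}
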